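# Rigidity of compact Hermitian symmetric spaces as Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every irreducible Hermitian symmetric space of compact type is isolated in the moduli space of Ricci solitons. This was known for complex projective spaces. In particular, the symmetric Einstein metric on every complex Grassmannian is rigid, including the previously open case of Grassmannians in an even-dimensional vector space. The proof computes the quartic term of Perelman's entropy along explicit families of non-Kähler Hermitian metrics.

## 1. Introduction

A compact Ricci soliton is *rigid* if every nearby Ricci soliton is homothetic to it. A Hermitian symmetric space of compact type and complex dimension at least two always has infinitesimal solitonic deformations, so its rigidity is a nonlinear question.

**Previous results.** Kröncke [K16], adapting a method of Koiso [Ko82], proved that $\mathbb{CP}^{2m}$ is rigid by a second-order obstruction. Li and Zhang [LZ1] extended this to all $\mathbb{CP}^N$ by a third-order obstruction, and gave a quantitative form in [LZ2]. Related results concern $S^2\times S^2$ [SZ] and $SU(2m+1)$ [BHMW]. To my knowledge, solitonic rigidity was not known for any irreducible Hermitian symmetric space of rank at least two.

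The Grassmannians $\mathrm{Gr}_p(\mathbb C^n)$, $2\le p\le n-2$, also have infinitesimal Einstein deformations [Ko80]. For odd $n$ they are rigid among Einstein metrics, by Nagy–Semmelmann [NS] for $p=2$, and by Hall [H] and Schwahn–Semmelmann [SS1] in general. For even $n$ some deformations are unobstructed to second order, and the survey [SS2] lists their integrability as open.

**Theorem A.** *Let $(M,g_0)$ be an irreducible Hermitian symmetric space of compact type with $\dim_{\mathbb C}M\ge2$. Every Ricci soliton sufficiently $C^{2,\alpha}$-close to $g_0$ is homothetic to $g_0$.*

*More precisely, write $\mathrm{Ric}_{g_0}=ng_0$, and let $f_g$ be the minimizer of Perelman's entropy $\mu(g,\frac1{2n})$. If $g-g_0$ is $g_0$-divergence-free and small in $C^{2,\alpha}$, then*
$$\|g-g_0\|_{C^{2,\alpha}}^3\le C\,\|\mathrm{Ric}_g+\nabla^2f_g-ng\|_{C^\alpha}.\tag{1}$$

The new cases are the Grassmannians of rank at least two, the quadrics, $Sp(r)/U(r)$, $SO(2r)/U(r)$, and the two exceptional spaces.

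**Corollary B.** *The symmetric metric on every complex Grassmannian is isolated in the moduli space of Einstein metrics.*

**Theorem C.** *No space in Theorem A is a local maximum of Perelman's $\nu$-entropy. Hence all of them are dynamically unstable under Ricci flow.*

For earlier instability results on Grassmannians and $Sp(r)/U(r)$, see [HMW, HSS, CH]. Theorem C adds the remaining spaces, on which the second variation is nonpositive and the cubic term vanishes on its kernel.

## 2. Finite-dimensional reduction

Put $N=\dim_{\mathbb C}M$ and $\ell=N-1$. Scale $g_0$ so that its Einstein constant $n$ is the Fano index of $M$. Let $m_0$ be the normalized volume density and $\mathbb E$ the average with respect to $m_0$. Let $\Box$ be half the nonnegative Laplacian on functions, and half the Lichnerowicz Laplacian on tensors. Let $\mathfrak g$ be the Lie algebra of the isometry group.

We use the following known facts.

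* Near $g_0$, the minimizer of $\mu(g)=\mu(g,\frac1{2n})$ is unique and depends analytically on $g$. Every nearby metric is isometric to a nearby $g$ with $g-g_0$ divergence-free. On divergence-free tensors, the Hessian of $\mu$ is a nonzero multiple of $\Box-n$. See [LZ2, §2].
* The kernel of this Hessian is
$$\mathrm{ISD}=\mathrm{IED}\oplus\{vg_0+\tfrac1n\nabla^2v:\ \Box v=nv\},$$
where IED is the space of infinitesimal Einstein deformations [K16, §4]. By Matsushima's theorem the functions $v$ form a copy of $\mathfrak g$ and have Hermitian Hessians, and $n$ is the first positive eigenvalue on functions.
* The operator $\Box$ is a fixed multiple of the Casimir operator of $\mathfrak g$. We have $\mathrm{IED}=0$ except on Grassmannians of rank at least two, where $\mathrm{IED}\cong\mathfrak g$. See [Ko80] and [SS1, §1].

For small $x\in\mathrm{ISD}$, Lyapunov–Schmidt reduction gives a metric $g_x=g_0+x+y(x)$. Here $y(x)=O(|x|^2)$ is divergence-free and orthogonal to ISD, and $D\mu(g_x)$ vanishes on all tensors with these two properties. Write
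$$F(x)=\mu(g_x)-\mu(g_0)=F_3(x)+F_4(x)+O(|x|^5),$$
with $F_j$ homogeneous of degree $j$.

**Lemma 1.** *Theorem A holds for $M$ if either*

*(a) $F_4(x)\neq0$ whenever $x\ne0$ and $\nabla F_3(x)=0$; or*

*(b) $F_3\equiv0$, and $\nabla F_4(x)\ne0$ for all $x\neq0$.*

*Proof.* We first show $|\nabla F(x)|\ge c|x|^3$. This is clear in case (b).

In case (a), suppose $\nabla F(r_jx_j)=o(r_j^3)$ with $r_j\to0$, $|x_j|=1$ and $x_j\to x$. Then $\nabla F_3(x_j)=O(r_j)$, so $\nabla F_3(x)=0$ and $F_3(x)=0$. The Łojasiewicz gradient inequality for the polynomial $F_3$ gives $F_3(x_j)=o(r_j)$. Euler's identity gives $3F_3(x_j)+4r_jF_4(x_j)=o(r_j)$. Hence $F_4(x)=0$, a contradiction.

Let $x$ be the ISD-component of $g-g_0$. The implicit function theorem bounds $\|g-g_x\|_{C^{2,\alpha}}+|\nabla F(x)|$ by the right side of (1). This proves (1).

A soliton near $g_0$ has soliton constant near $n$, as one sees by integrating the trace of its equation. After rescaling it is a critical point of $\mu$ [Pe]. Moving it into the slice and applying (1) gives rigidity. ∎

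For a metric $g$ and a density $m=e^{-f}dV_g/\mathrm{Vol}(g_0)$, define
$$\mathcal F(g,m)=\int\Big[\frac{\mathrm{scal}+|\nabla f|^2}{2n}+f-\ell\Big]m .$$
On probability densities this is Perelman's functional plus a constant. Moreover $\mathcal F(g_0,m_0)=1$, and $\mathcal F(g,cm)=c(\mathcal F(g,m)-\log c)$ when $\int m=1$. So the stationary value of $\mathcal F(g,\cdot)$ near $m_0$ is $\exp(\mu(g)-\mu(g_0))$. The stationary point is nondegenerate because $2\Box-n$ is invertible on functions.

Call a curve of pairs $(g_t,m_t)$ through $(g_0,m_0)$ *tangent to* $x\in\mathrm{ISD}$ if $\dot g_0=x$ modulo Lie derivatives and $D\mathcal F=t^2\mathfrak s+O(t^3)$ along it. Then
$$\mathcal F(g_t,m_t)=1+F_3(x)t^3+c_4t^4+O(t^5).$$
Adding $t^2z+O(t^3)$ to the curve changes $c_4$ by $\mathfrak s(z)+\frac12D^2\mathcal F(z,z)$. Consequently:

$(*)$ *If $\mathfrak s=0$, then $\nabla F_3(x)=0$ and $F_4(x)=c_4$.*

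Indeed, after pulling back by diffeomorphisms, the curve differs by some $t^2z+O(t^3)$ from $g_{tx}$ equipped with its stationary density. The coefficient $\mathfrak s$ of the latter curve vanishes on $\ker D^2\mathcal F$, because it lies in the image of $D^2\mathcal F$. It vanishes on a complement by construction. So both curves have $\mathfrak s=0$, we get $z\in\ker D^2\mathcal F$, and the two values of $c_4$ agree.

## 3. The entropy of Hermitian metrics

Fix the complex structure. Let $h$ be a Hermitian metric on $T^{1,0}M$, with Riemannian metric $2\,\mathrm{Re}\,h$, unitary frame $(e_i)$ and Chern torsion $T$. We identify Hermitian forms with endomorphisms using $h$, and functions with multiples of the identity.

Let $\rho=-\partial\bar\partial\log m$ be the Ricci form of the density $m$. Put $|T|^2=\sum_{i,k}|T(e_i,e_k)|^2$ and
$$\Theta(Z,\bar Z)=\tfrac12\sum_k|T(Z,e_k)|^2-\tfrac14\sum_{i,k}|\langle T(e_i,e_k),Z\rangle|^2 .$$
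Let $\operatorname{div}T$ be the Hermitian part of $\sum_i(\nabla_{\bar e_i}T)(e_i,\cdot)$. Call $(h,m)$ *balanced* if $\partial_i(h^{i\bar j}m)=0$.

**Lemma 2.** *We have*
$$n\mathcal F(h,m)=\int\big[\operatorname{tr}\rho-\tfrac14|T|^2+n(f-\ell)\big]m.\tag2$$
*At a balanced pair, the derivative of $n\mathcal F$ in the direction $(K,\chi m)$ is $\int[\operatorname{tr}(\mathbf SK)+\mathbf\Sigma\chi]m$, where*
$$\mathbf S=n-\rho+\operatorname{div}T+\Theta,\qquad \mathbf\Sigma=\operatorname{tr}\rho-\tfrac14|T|^2+n(f-N).$$

*Proof.* Let $\theta$ be the Lee form and $\rho^C$ the Chern–Ricci form. The standard identities [Ga] are
$$\mathrm{scal}=2\operatorname{tr}\rho^C+\delta\theta-\tfrac12|T|^2,\qquad 2\operatorname{tr}\partial\bar\partial f=\operatorname{tr}_g\nabla^2 f-\langle\theta,df\rangle .$$
Since $\rho=\rho^C+\partial\bar\partial f$, integration by parts gives (2).

Now vary $T_{ik\bar l}=\partial_ih_{k\bar l}-\partial_kh_{i\bar l}$ and the three inverse metrics in $|T|^2$. With the Chern connection, the derivative of $-\frac14|T|^2$ is
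$$\operatorname{tr}(\Theta K)-\mathrm{Re}\sum_{i,k}\langle T(e_i,e_k),(\nabla_{e_i}K)e_k\rangle .$$
At a balanced pair, integration by parts has no extra terms. This gives $\mathbf S$. It also gives $\int(\operatorname{tr}\partial\bar\partial\chi)\,m=0$, and hence $\mathbf\Sigma$. ∎

For a Hermitian form $K$, write $\operatorname{div}K=\sum_i\langle(\nabla_{e_i}K)\,\cdot\,,e_i\rangle$, computed with the symmetric metric $h_0$. A subscript $\lambda$ denotes the component in the $\lambda$-eigenspace of $\Box$.

**Proposition 3.** *Let $(h_t,m_t)$ be a balanced curve tangent to $x$, with $\mathbf S=t^2S+O(t^3)$ and $\mathbf\Sigma=t^2\Sigma+O(t^3)$. Assume:*

1. *$S_n=0$ and $\Sigma_n=0$;*
2. *$\operatorname{div}S=\partial s$ for a real function $s$;*
3. *the $(2,0)$-part of the $t^2$-coefficient of $\mathrm{Ric}+\nabla^2f$ is $\nabla^{2,0}\beta$, the $(2,0)$-Hessian of a complex function $\beta$.*

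*Then*
$$F_4(x)=c_4+\frac1{2n^2}\sum_{\lambda\ne n}\left[\frac{n\|S_\lambda\|^2-\lambda\|s_\lambda\|^2}{\lambda-n}+\frac{\|n\Sigma_\lambda+\lambda s_\lambda\|^2}{(\lambda-n)^2}\right].\tag3$$

*Proof.* Add $t^2(K-\frac1n\partial\bar\partial\chi,\ \chi m_0)$ to the curve. By Lemma 2, $c_4$ changes by
$$\tfrac1n\langle S,K\rangle+\tfrac12\|K\|^2-\tfrac1{4n}\|\partial K\|^2+\tfrac1{n^2}\langle n\Sigma+\Box s,\chi\rangle-\tfrac1{2n^2}\|(\Box-n)\chi\|^2,$$
where $\partial K$ is normed like $T$.

By assumption 2, for $\lambda>0$ the form $S_\lambda$ is the orthogonal sum of a $\partial\bar\partial$-exact form of norm $\|s_\lambda\|$ and a divergence-free form. On divergence-free forms, $\|\partial K\|^2=2\langle\Box K,K\rangle$. By assumption 1, the displayed expression therefore has a stationary point at which $\operatorname{div}K$ is $\partial$ of a real function. Its value there is the correction term in (3).

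For the corrected curve, the Hermitian and density components of $\mathfrak s$ vanish. The linearized Ricci tensor is
$$k\mapsto\Box k-\delta^*\delta k-\tfrac12\nabla^2\operatorname{tr}k.$$
The operator $\Box$ preserves types, and our correction has exact divergence. By assumption 3, the remaining $(2,0)$-component of $\mathfrak s$ thus has the form $\nabla^{2,0}\beta'$. Diffeomorphism invariance makes this tensor divergence-free, so integration by parts shows that it is zero. Now apply $(*)$. ∎

## 4. Spaces without infinitesimal Einstein deformations

In this section $M$ is $\mathbb{CP}^{n-1}$ with $n\ge3$, or one of the following spaces. Here $\mathfrak k'$ is the semisimple part of the isotropy algebra, and $a$ is the multiplicity of the middle restricted roots.

| $M$ | $N$ | $n$ | $a$ | $\mathfrak k'$ |
|---|---|---|---|---|
| quadric, $n\ge5$ | $n$ | $n$ | $n-2$ | $\mathfrak{so}(n)$ |
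| $SO(2r)/U(r)$, $r\ge5$ | $r(r-1)/2$ | $2r-2$ | $4$ | $\mathfrak{su}(r)$ |
| $E_6/Spin(10)U(1)$ | $16$ | $12$ | $6$ | $\mathfrak{so}(10)$ |
| $E_7/E_6U(1)$ | $27$ | $18$ | $8$ | $\mathfrak e_6$ |
| $Sp(r)/U(r)$, $r\ge2$ | $r(r+1)/2$ | $r+1$ | $1$ | $\mathfrak{su}(r)$ |

Together with the Grassmannians of §5, these exhaust Cartan's list.

### 4.1. The quartic term

Let $\Box v=nv$, $u=v^2$ and $P=\partial v\otimes\bar\partial v$. Then
$$\operatorname{tr}P=(n-\tfrac12\Box)u,\qquad \operatorname{div}P=-\tfrac n2\partial u.$$
The curve $e^{tv}(h_0,m_0)$ is balanced. Along it Lemma 2 gives
$$\mathcal F=\mathbb E\big[N-\tfrac{\ell t^2}{2n}|\partial v|^2+\ell(tv-1)e^{tv}\big],$$
$$S=\tfrac12(nu+\ell P),\qquad s=\tfrac n4(2-\ell)u,\qquad \Sigma=\tfrac\ell4\Box u-\tfrac n2u .$$
Thus $F_3=\frac\ell3\mathbb Ev^3$, which is Kröncke's obstruction, and $c_4=\frac\ell8\mathbb Ev^4$. Assumption 3 holds by the conformal change formula, since $\nabla^{2,0}v=0$ and $2\,\partial v\otimes\partial v=\nabla^{2,0}u$.

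Put
$$w_y=\|u_{ny}\|^2,\qquad \pi_y=n^{-2}\|P_{ny}\|^2-\tfrac y4w_y .$$
Assume $\nabla F_3=0$ at $v$, that is, $w_1=0$. This is automatic for the spaces in the table, since $\mathfrak g$ then has no invariant cubic.

Let $\mathcal R$ be the curvature operator on Hermitian forms, normalized by $\mathcal R(1)=1$. It has trace $N$ and vanishes on the orthogonal complement of the isotropy algebra. Since $\mathfrak k'$ is simple, $\mathcal R$ acts on $\mathfrak k'$ by $k/2$, where $k=2\ell/\dim\mathfrak k'$. Put $k'=(2-k)/N$. For projective space, $k=k'=2/n$. For the spaces in the table,
$$k=\frac{n+2-a}n,\qquad k'=\frac{2a}{n^2},\qquad \ell=\frac{(n-2)(n+a)}{2a}.$$
In all cases $k\neq1$.

The form $H=v\,\partial\bar\partial v$ takes values in the isotropy algebra, because $v$ is a Killing potential. The Ricci identity gives $\Box H=2nH+2n\mathcal RP$. From $P+H=\frac12\partial\bar\partial u$ and the formula for $\operatorname{div}P$ we get
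$$n^{-2}\langle P_{ny},H_{ny}\rangle=-\pi_y,\qquad n^{-2}\|H_{ny}\|^2=\pi_y+\tfrac14y(y-1)w_y .$$
Pair the equation for $\Box H$ with $H_{ny}$ and use $\operatorname{tr}H=-nu$. This gives
$$(y-2+k)\pi_y=\tfrac14(y-2)\big(2k'-y(y-1)\big)w_y.\tag4$$
In particular $\pi_1=0$, so $P_n=0$ and Proposition 3 applies. It gives
$$Q:=\frac8\ell F_4=\sum_{y\ne1}\frac{\ell\pi_y+(y+2)w_y}{y-1}.$$

Next, $|P|^2=(\operatorname{tr}P)^2$ pointwise, and $\mathbb E[u\Box u]=\frac{4n}3\mathbb Eu^2$ by integration by parts. Hence
$$\sum\pi_y=\tfrac14\sum(y-1)(y-4)w_y,\qquad \sum(3y-4)w_y=0.\tag5$$
Write $\frac{1-k}{y-1}=1-\frac{y-2+k}{y-1}$, insert (4) and (5), and eliminate $w_0$. The result is
$$Q=\sum_{y\neq 0,1}\frac{y\,w_y}{4(y-1)}\Big[6(3-y)+\frac{\ell}{1-k}\big(2(y-1)(y-2)-k'(3y-5)\big)\Big].\tag6$$

By the Cartan–Helgason theorem [He, Ch. V], the irreducible summands of $L^2(M)$ are indexed by partitions $(m_i)$ of length at most the rank. The eigenvalue of $\Box$ is $\sum m_i(m_i+n-1-a(i-1))$. The grading element of $\mathfrak g_{\mathbb C}$ has eigenvalues $0,\pm1$ on $\mathfrak g_{\mathbb C}$, and takes the value $\sum m_i$ on the highest weight. So only partitions of size at most two occur in $u$. Thus (6) involves only
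$$y_1=2+\tfrac2n,\qquad y_2=2-\tfrac an,$$
and $y_2$ is absent in rank one. If $v\neq0$, these components of $u$ are not all zero.

### 4.2. The individual spaces

**Projective spaces.** The bracket in (6) equals $8(n-2)/n$, so $Q>0$. This recovers the known case.

For the other spaces put $W_j=y_j(3-y_j)w_{y_j}\ge0$. Then (6) reads
$$\frac{4Q}n=\frac{\beta_1W_1}{n+2}+\frac{\beta_2W_2}{n-a},\tag7$$
where
$$\beta_1=6+\frac{(n+a)(2n^2+(4-a)n-6a)}{a(a-2)n},\qquad \beta_2=6-\frac{(n-2)(n^2+(1-a)n-3a)}{(a-2)n}.$$

**Quadrics, $n\ge5$.** Here
$$\beta_1=6+\frac{2(n-1)(n^2+12)}{n(n-2)(n-4)}>0,\qquad \beta_2=\frac{6(n^2-5n+2)}{n(n-4)}>0.$$
So $Q>0$.

**$SO(2r)/U(r)$ and the exceptional spaces.** For $y\notin\{0,y_1,y_2\}$ we have $w_y=0$, so $\pi_y\ge0$. By (4) and (5), the sum of these $\pi_y$ is
$$\sum_{j=1,2}\frac{(y_j-2)(3y_j-4)}{4(2-k)(y_j-2+k)}\,W_j .$$
Its nonnegativity says that
$$W_1\ge r_0W_2,\qquad r_0=\frac{a(2n-3a)(n+4-a)}{4(n+3)(n+2-2a)}.$$
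In all three cases $\beta_1>0$. The number $\frac{r_0\beta_1}{n+2}+\frac{\beta_2}{n-a}$ equals
$$\frac{33n^3+180n-144}{2n(n+2)(n+3)(n-4)},\qquad\frac{64}{21},\qquad\frac{12}5$$
for $SO(2r)$, $E_6$ and $E_7$ respectively. So $Q>0$.

**$Sp(r)/U(r)$.** Here $Q$ changes sign, and we use Lemma 1(b). Let $v$ correspond to a Hermitian matrix $X\in i\,\mathfrak{sp}(r)$ of size $2r$.

We have $\mathfrak g_{\mathbb C}=S^2\mathbb C^{2r}$, and $y_1$ corresponds to $S^4\mathbb C^{2r}$. The projection of $X\otimes X$ to $S^4\mathbb C^{2r}$ has squared norm $\frac13((\operatorname{tr}X^2)^2+2\operatorname{tr}X^4)$. The space $M$ is the adjoint orbit of a matrix with square $1$. Schur orthogonality therefore gives
$$\frac{w_{y_1}}{w_0}=\frac{2(2n-1)}{3(2n+1)}\Big(1+\frac{2\operatorname{tr}X^4}{(\operatorname{tr}X^2)^2}\Big),$$
and $w_0$ is a positive multiple of $(\operatorname{tr}X^2)^2$. Eliminate $w_{y_2}$ by (5). Then (7) shows that $Q$ is a positive multiple of
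$$\alpha(\operatorname{tr}X^2)^2-\beta\operatorname{tr}X^4,$$
$$\alpha=n^4+6n^3-12n^2+19n+6,\qquad\beta=n(2n^4-n^3-14n^2+47n-2).$$

At a nonzero critical point, all nonzero eigenvalues of $X$ have the same modulus, and $Q=0$. This forces $\beta/\alpha=\operatorname{rank}X$, an even integer. However,
$$\frac\beta\alpha=2n-13+\varphi(n),\qquad\varphi(n)=\frac{88n^3-147n^2+233n+78}{\alpha}.$$
For $n\ge3$ the function $\varphi$ is positive. It is also decreasing there, since
$$\alpha^2\varphi'=-n^4(88n^2-294n+873)+236n^3+183n^2+108n-84<0 .$$
We have $\varphi(3)<10$. The function takes the values $9,7,5,3,1$ in the open intervals $(3,4)$, $(5,6)$, $(10,11)$, $(21,22)$, $(80,81)$ respectively. So $\varphi(n)$ is never an odd integer, and $F_4$ has no nonzero critical point. Since $\beta/\alpha<2r$, we also have $F_4>0$ when $X^2=1$.

By Lemma 1, Theorem A holds for all spaces of this section.

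## 5. Grassmannians

Let $M=\mathrm{Gr}_p(\mathbb C^n)$ with $n=p+q$ and $p,q\ge2$, so that $N=pq$. Put
$$d=q-p,\qquad D_2=n^2-4=d^2+4\ell,\qquad D_3=n^2-9,$$
$$I=\frac N{n^2-1},\qquad \varepsilon=\frac\ell{D_2},\qquad V=\frac{\ell-1}{D_3}.$$
For matrices, write $\tau=\frac1n\operatorname{tr}$ and $X\circ Y=\frac12(XY+YX)$.

At $E\in M$ the holomorphic tangent space is $\mathrm{Hom}(E,E^\perp)$. Decompose a Hermitian matrix along $E\oplus E^\perp$, and define two functions:
$$X=\begin{pmatrix}A_X&\xi_X\\ \xi_X^*&B_X\end{pmatrix},\qquad v_X=\operatorname{tr}A_X,\qquad\gamma_{XY}=\mathrm{Re}\operatorname{tr}\xi_X\xi_Y^*.$$
Put $R_AZ=ZA$ and $L_BZ=BZ$. Then
$$\nabla_ZA=\xi Z,\quad\nabla_ZB=-Z\xi,\quad\nabla_Z\xi=0,\quad\nabla_{\bar Z}\xi=Z^*B-AZ^*.\tag8$$
In particular $\partial\bar\partial v_X=L_{B_X}-R_{A_X}$. For traceless $X,Y$ we have $\gamma_{XY}=(n-\frac12\Box)(v_Xv_Y)$.

### 5.1. Integrals

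Let $\Psi$ lie in the symmetric square of the space of traceless Hermitian matrices. View it as an operator on $\mathbb C^n\otimes\mathbb C^n$, and let $\Pi$ be the flip. Matrix multiplication sends $\Psi$ to $t_\Psi+U_\Psi$, with $t_\Psi$ scalar and $U_\Psi$ traceless. Then
$$\Psi=t_\Psi\frac{n\Pi-1}{n^2-1}+(U_\Psi\otimes1+1\otimes U_\Psi)\frac{n\Pi-2}{D_2}+\Psi_++\Psi_- ,\tag9$$
where $\Psi_+$ and $\Psi_-$ are totally trace-free and supported on $S^2\mathbb C^n$ and $\Lambda^2\mathbb C^n$. The eigenvalues of $\Box$ on the four summands are $0$, $n$, $2n+2$ and $2n-2$. From (9),
$$\theta_\pm(\Psi,\Psi'):=\frac{\operatorname{tr}\Psi_\pm\Psi'_\pm}n=\frac{\operatorname{tr}\Psi\Psi'(1\pm\Pi)}{2n}-\frac{\tau(U_\Psi U_{\Psi'})}{n\pm2}-\frac{t_\Psi t_{\Psi'}}{2(n\pm1)}.\tag{10}$$

Expressions quadratic in $X$ extend linearly from $X\otimes X$ to all $\Psi$. Let $u(\Psi)$ be the extension of $v_X^2$. Its first two components are $It_\Psi$ and $\frac{2d}{D_2}v_{U_\Psi}$. Schur orthogonality gives
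$$\mathbb E[v_Xv_Y]=I\tau(XY),\qquad \mathbb E[u(\Psi_\pm)u(\Psi'_\pm)]=I\omega_\pm\theta_\pm,\qquad \omega_\pm=\frac{2(p\pm1)(q\pm1)}{n(n\pm2)(n\pm3)}.\tag{11}$$
To obtain $\omega_\pm$, note that the two modules have dimensions $n^2(n\mp1)(n\pm3)/4$. The corresponding components of the tensor square of the projection onto $E$ have squared norms $N(p\pm1)(q\pm1)/(2(n\pm1)(n\pm2))$.

These formulas evaluate every scalar integral below.

### 5.2. A balanced family

Let $X,Y$ be traceless Hermitian matrices. Put $\sigma=v_X$, $v=v_Y$, $\gamma=\gamma_{YY}$ and $G=e^{-Y/2}$. Define
$$h'^{-1}=R_{A_G}L_{B_G},\qquad m'=(\det A_G)^{-p}(\det B_G)^{-q}m_0,\qquad (h,m)=e^\sigma(h',m').$$

Replacing $(X,Y)$ by $(tX,tY)$ gives a curve with velocity $\sigma+\frac12(R_{A_Y}+L_{B_Y})$. This form has $\Box$-eigenvalue $n$ and divergence $\partial(\sigma-\frac d2v)$. Adding $\frac1n\partial\bar\partial(\sigma-\frac d2v)$, which is a Lie derivative, turns it into an element of ISD. Comparing the trace-free parts of the two blocks shows that the resulting map from pairs $(X,Y)$ to ISD is injective. It is bijective by dimension.

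Let $\psi=\log\det B_G-\log\det A_G$. By (8), $\partial_Z\psi=\operatorname{tr}\eta Z$, where
$$\eta=-A_G^{-1}\xi_G-\xi_GB_G^{-1}.$$
Write $P_{\phi\phi'}$ for the Hermitian part of $\partial\phi\otimes\bar\partial\phi'$, and put $\Delta'=\operatorname{tr}_{h'}\partial\bar\partial$. In the next lemma, norms, adjoints and raised indices refer to $h'$, that is, to the metrics $A_G$ on $E$ and $B_G^{-1}$ on $E^\perp$.

**Lemma 4.** *The pairs $(h',m')$ and $(h,m)$ are balanced, and $f=\ell\sigma+d\cdot\psi$. Put*
$$k_1=B_G(B_G-\xi_G^*A_G^{-1}\xi_G),\qquad k_2=(A_G-\xi_GB_G^{-1}\xi_G^*)A_G.$$
*Then*
$$\begin{aligned}
\tfrac14e^\sigma|T|_h^2&=\tfrac\ell2(|\partial\sigma|^2+|\eta|^2)+d\,\mathrm{Re}\langle\partial\sigma,\eta\rangle,\\
e^\sigma\operatorname{tr}_h\rho&=p^2\operatorname{tr}k_1+q^2\operatorname{tr}k_2-\Delta'\sigma,\\
e^\sigma\mathbf S&=ne^\sigma+\Delta'\sigma-\operatorname{tr}G^2+\tfrac12\big(|\eta|^2+\ell P_{\sigma\sigma}+2dP_{\sigma\psi}-P_{\psi\psi}+qL_{\eta^*\eta}+pR_{\eta\eta^*}\big).
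\end{aligned}$$

*Proof.* By (8),
$$(\operatorname{div}h'^{-1})(W)=p\operatorname{tr}(\xi_GB_GW)-q\operatorname{tr}(A_G\xi_GW)=-\partial\log(m'/m_0)(h'^{-1}W).$$
This is the balanced condition, and the factor $e^\sigma$ preserves it. The formula for $f$ follows by taking determinants.

Antisymmetrizing $h^{-1}\nabla h$ gives
$$T(Z,W)=(\partial_Z\sigma)W-(\partial_W\sigma)Z+W\eta Z-Z\eta W .$$
Contract using $\sum e_iAe_i^*=\operatorname{tr}A$ and $\sum e_i^*Be_i=\operatorname{tr}B$. This gives
$$2e^\sigma\Theta=\ell P_{\sigma\sigma}+2dP_{\sigma\psi}-P_{\psi\psi}-|\eta|^2+qL_{\eta^*\eta}+pR_{\eta\eta^*}.$$
Since $\operatorname{tr}\Theta=\frac14|T|^2$, the first formula follows.

Relative to $h'$, the Kähler forms $h_0+\partial\bar\partial\log\det A_G$ and $h_0+\partial\bar\partial\log\det B_G$ are $L_{k_1}$ and $R_{k_2}$. So $\rho'=pL_{k_1}+qR_{k_2}$ and $\nabla_{\bar Z}\eta=k_2Z^*-Z^*k_1$. Hence
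$$\operatorname{div}T'=\rho'-\operatorname{tr}k_1-\operatorname{tr}k_2=\rho'-\operatorname{tr}G^2+|\eta|^2 .$$
As forms, the conformal factor adds $(\Delta'\sigma)h'-\partial\bar\partial\sigma$ to $\operatorname{div}T$ and $-\partial\bar\partial\sigma$ to $\rho$. The other two formulas follow. ∎

We also have the exact formula
$$\Delta'\sigma=\operatorname{tr}A_G\operatorname{tr}(GX)-(\operatorname{tr}G)\,v_{G\circ X}+(\operatorname{tr}B_G-\operatorname{tr}A_G)\gamma_{GX}.\tag{12}$$
Lemma 4 and (12) show that $\mathbf S$ and $\mathbf\Sigma$ vanish to first order. So our curve is tangent to the element $(X,Y)$ of ISD.

By (2) and integration by parts, $\mathcal F(h,m)=\mathcal F'+\mathcal F''$, where
$$\begin{aligned}
\mathcal F'&=\int\Big[N\tau(G)^2+d\,\tau(G)\,v_{G-\tau(G)}-v_{G-\tau(G)}^2-\ell+d\cdot\psi-\tfrac\ell{2n}|\eta|^2\Big]m',\\
\mathcal F''&=\int\Big[\tfrac1n(\tfrac\ell2\sigma+d\cdot\psi)(\Delta'\sigma+n\sigma)+d\cdot\psi\,(e^\sigma-1-\sigma)+\ell\big((\sigma-1)e^\sigma+1-\tfrac12\sigma^2\big)\Big]m'.
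\end{aligned}\tag{13}$$

To expand these, put $\mathcal D\phi=\mathrm{Re}\langle\partial\phi,\partial v\rangle$, so that $\mathbb E\,\mathcal D\phi=n\mathbb E[v\phi]$. The flow $e^{tY/2}$ is generated by $\mathcal D$, and $\frac{d}{dt}\log\det A_{e^{tY}}$ is the pullback of $v$ by this flow. Therefore, up to terms of order five,
$$\psi=v+\frac{\mathcal D\gamma}{24},\qquad\log\frac{m'}{m_0}=-\frac d2\psi-\frac{n\gamma}8-\frac{n\mathcal D^2\gamma}{384},\qquad|\eta|^2=4\gamma_{GG}+\frac{|\partial\gamma|^2}{16}.\tag{14}$$
For the last formula, diagonalize $A_G$ and $B_G$, and use $\partial\gamma=\xi_YB_Y-A_Y\xi_Y$.

### 5.3. The cubic term

By (11)–(14), the cubic terms of $\mathcal F'$ and $\mathcal F''$ are
$$\frac{I(\ell^2+d^2)}{3D_2}\tau(Y^3),\qquad \frac I{D_2}\tau\big(\tfrac23\ell dX^3+(\ell^2+d^2)X^2Y+2\ell dXY^2\big).$$
Their sum is
$$F_3=\frac I{6D_2}\Big[(\ell+d)^2\tau\big((Y+X)^3\big)+(\ell-d)^2\tau\big((Y-X)^3\big)\Big].$$
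Since $\ell\pm d=(p\pm1)(q\mp1)\neq0$, we have $\nabla F_3=0$ exactly when both $(Y\pm X)^2$ are scalar. For odd $n$ this already forces $X=Y=0$.

From now on assume $\nabla F_3=0$. Then, for real numbers $a,b,c$ and a traceless matrix $U$,
$$X^2=a-U,\qquad Y^2=b+U,\qquad X\circ Y=c.$$
The matrix $U$ commutes with $X$ and $Y$, and $\tau(UX)=\tau(UY)=\tau(UXY)=0$. Put
$$\zeta=\tau(U^2),\qquad w=ab-c^2 .$$
By Cauchy–Schwarz, $ab-\zeta=\tau(X^2Y^2)\ge c^2$. Thus
$$0\le\zeta\le w.\tag{15}$$

Let $\Psi_1=X\otimes X$, $\Psi_2=\frac12(X\otimes Y+Y\otimes X)$ and $\Psi_3=Y\otimes Y$. Put $\vartheta=\frac{n(n+2)}{2(n+1)}$. Formula (10) gives the following values of $\theta_{ij}=\theta_+(\Psi_i,\Psi_j)$:
$$\begin{aligned}
\theta_{11}&=\vartheta a^2+\tfrac{n\zeta}{2(n+2)},&\theta_{12}&=\vartheta ac,&\theta_{13}&=\vartheta(c^2-\tfrac wn)+\tfrac{(n+4)\zeta}{2(n+2)},\\
\theta_{33}&=\vartheta b^2+\tfrac{n\zeta}{2(n+2)},&\theta_{23}&=\vartheta bc,&\theta_{22}&=\vartheta c^2+\tfrac{n+2}4w-\tfrac\zeta2 .
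\end{aligned}$$
Also $\omega_+=\frac{2(\ell+n+2)}{n(n+2)(n+3)}$. The product $\omega_-\theta_-$ is obtained from $\omega_+\theta_+$ by replacing $n$ with $-n$.

### 5.4. The coefficient $c_4$

Formula (11) now gives
$$\begin{aligned}
\mathbb Ev^4&=I[3Vb^2+6(\varepsilon-V)\zeta],&\mathbb E\sigma^4&=I[3Va^2+6(\varepsilon-V)\zeta],\\
\mathbb E\sigma^3v&=3IVac,&\mathbb E\sigma^2v^2&=I[3Vc^2+Vw-2(\varepsilon-V)\zeta],\\
\mathbb Ev^2\gamma_{XY}&=nIVbc,&\mathbb E\sigma v\gamma_{XY}&=I\big[nVc^2+\tfrac{3V-1}nw+\tfrac{6V-4\varepsilon}n\zeta\big],\\
\mathbb Ev^2\gamma&=\tfrac n3\mathbb Ev^4,&\mathbb E\gamma^2&=\mathbb Ev^4+I[Nb^2+(1-4\varepsilon)\zeta],\\
&&\mathbb E\gamma\Box\gamma&=\tfrac{4n}3\mathbb Ev^4+nI(1-4\varepsilon)\zeta .
\end{aligned}$$
Up to terms of order four, (12) becomes
$$\Delta'\sigma+n\sigma=-\tfrac d2\gamma_{XY}+\tfrac n8(2cv-b\sigma-v_{Y^2X})+\tfrac d8\gamma_{UX}-\tfrac12v\gamma_{XY}.$$
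Insert this and (14) in (13), and use $\mathbb E[v\mathcal D\gamma]=\mathbb E[nv^2\gamma-\gamma^2]$. We obtain $c_4=c_4'+c_4''$, with
$$\begin{aligned}
8c_4'={}&\mathbb E\Big[\big(\tfrac{n^2}{48}+\tfrac{d^2}6\big)(\gamma^2-nv^2\gamma)+\big(\tfrac{n^2}{16}+\tfrac\ell2\big)\gamma^2+\big(\tfrac{nd^2}8+\tfrac n4-\tfrac{\ell d^2}{2n}\big)v^2\gamma-\big(\tfrac{d^4}{16}+\tfrac{d^2}4\big)v^4-\tfrac\ell{4n}\gamma\Box\gamma\Big]\\
&+Ib^2\Big[\tfrac{d^2}3+\tfrac{n^2-2N}6-N^2\Big]+I\zeta\Big[\tfrac{d^2}{12}+\tfrac{n^2-8-14\ell}{24}+\tfrac{d^2}{D_2}\big(\tfrac{2d^2-n^2}8-N\big)\Big],\\
8c_4''={}&\mathbb E\Big[\tfrac{d^2-2}n(\ell\sigma+2d\,v)v\gamma_{XY}-2d^2\sigma^2v^2+\tfrac43d(1-\ell)\sigma^3v+\ell\sigma^4\Big]+I\ell(2\varepsilon\zeta-w).
\end{aligned}$$
The resulting coefficients are listed in §5.6.

### 5.5. The correction term

Let $P(\Psi)$ and $J(\Psi)$ be the linear extensions of $P_{vv}$ and $qL_{\xi_Y^*\xi_Y}+pR_{\xi_Y\xi_Y^*}$. Lemma 4 gives
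$$\begin{aligned}
2S&=n\sigma^2-d\,\gamma_{XY}+\gamma-nb+P(\ell\Psi_1+2d\,\Psi_2-\Psi_3)+J(\Psi_3),\\
2\Sigma&=nNb+nd\,v_U-(n^2-2N+\ell)\gamma-\ell\gamma_{XX}-d\,\gamma_{XY}+2nd\,\sigma v+n(\ell-1)\sigma^2 .
\end{aligned}$$

We first check assumption 3 of Proposition 3. The $(2,0)$-tensor in question is equivariant and quadratic in $(X,Y)$. The centre of the isotropy group forces it to depend only on $\xi_X$ and $\xi_Y$. The symmetric square of $E\otimes(E^\perp)^*$ has two irreducible summands, each occurring once in the tensor square. So the tensor is a combination of terms $\operatorname{tr}(\xi Z)\operatorname{tr}(\xi'Z)$ and $\operatorname{tr}(\xi Z\xi'Z)$. By (8), these are the $(2,0)$-Hessians of $\frac12\operatorname{tr}A\operatorname{tr}A'$ and $\frac12\operatorname{tr}AA'$.

We now treat the four eigenvalues. This also verifies assumptions 1 and 2.

**Eigenvalue $n$.** These components of $\Psi_1$ and $\Psi_3$ are opposite, and that of $\Psi_2$ is zero. On the component of $\Psi_3$, (9) gives
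$$P=\tfrac n{D_2}(R_{A_U}+L_{B_U}),\qquad\gamma=\tfrac n2u=\tfrac{nd}{D_2}v_U,\qquad J=NP+\gamma .$$
Substitution gives $S_n=0$ and $\Sigma_n=0$.

**Eigenvalue $0$.** Here $S_0=\frac1N\mathbb E\operatorname{tr}S$. The contribution of this eigenvalue in (3) to $8F_4/I$ is
$$\Phi_0=\frac{N(Nb+dc-a)^2-\big((2\ell+1)a+(1-\ell)dc+(3N-n^2)b\big)^2}{n^2-1}.$$

**Eigenvalue $2n+2$.** The tensor $\Psi_+$ is trace-free, and symmetric in its upper and in its lower indices. On it, quadratic expressions therefore satisfy
$$A^2=vA=-\xi\xi^*,\qquad B^2=-vB=-\xi^*\xi,\qquad A\xi=v\xi=-\xi B,\qquad\gamma=-u .$$
Put $\mathsf a=vR_A$ and $\mathsf b=vL_B$. Then $J=q\mathsf b-p\mathsf a$, and (8) gives
$$\operatorname{div}\mathsf a=\tfrac{p+1}2\partial u,\qquad\operatorname{div}\mathsf b=-\tfrac{q+1}2\partial u,\qquad\operatorname{div}P=-\tfrac n2\partial u,\qquad P+\mathsf b-\mathsf a=\tfrac12\partial\bar\partial u .$$

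By Schur's lemma, all inner products of these sections are fixed multiples of $\mathbb Eu^2$. Normalize $\mathbb Eu^2=1$, and put $\alpha=\|vA\|^2$ and $\beta=\|vB\|^2$. Then
$$\|\mathsf a\|^2=q\alpha,\quad\|\mathsf b\|^2=p\beta,\quad\langle\mathsf a,\mathsf b\rangle=-1,\quad\langle P,\mathsf a\rangle=-\alpha,\quad\langle P,\mathsf b\rangle=\beta.$$
Pair $\frac12\partial\bar\partial u$ with $\mathsf a$, $\mathsf b$ and $P$, and integrate by parts. This gives
$$(q+1)\alpha+1=\tfrac{(n+1)(p+1)}2,\quad(p+1)\beta+1=\tfrac{(n+1)(q+1)}2,\quad\|P\|^2+\alpha+\beta=\tfrac{n(n+1)}2 .$$
Hence $\kappa:=\alpha+\beta=\omega_+^{-1}-n-1$, and
$$\langle P,J\rangle=(n+1)\kappa-\tfrac{n^2+3n-2}2,\quad\|J\|^2=N(\langle P,J\rangle+2),\quad\operatorname{tr}P=-u,\quad\operatorname{tr}J=-2Nu .$$

The coefficients of $\Psi_1,\Psi_2,\Psi_3$ in the three quantities entering (3) are:

| | $\Psi_1$ | $\Psi_2$ | $\Psi_3$ |
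|---|---|---|---|
| $S^i$, from $2S$ | $nu+\ell P$ | $d\,(u+2P)$ | $-u-P+J$ |
| $s^i$, from $2s/u$ | $n(1-\ell/2)$ | $d(1-n)$ | $\ell-n^2/2$ |
| $r^i$, from $\frac{2(n\Sigma+\lambda s)}{(\lambda-n)u}$ | $n$ | $d$ | $\ell-n$ |

So the contribution of this eigenvalue to $8F_4/I$ is
$$\Phi(n)=\frac{\omega_+}{n(n+2)}\sum_{i,j=1}^3C_{ij}\theta_{ij},\qquad C_{ij}=\langle S^i,S^j\rangle-\tfrac{2(n+1)}ns^is^j+\tfrac{n+2}nr^ir^j .$$
Explicitly,
$$\begin{aligned}
C_{11}&=3n^2\ell-\ell^2\kappa,\qquad C_{12}=2d(n^2+n\ell-\ell\kappa),\qquad C_{22}=d^2(\ell+4n-4\kappa),\\
C_{13}&=(n+1)\ell^2-\tfrac\ell2(n^3+3n^2+12n-4)+n^3-4n+(n+2)\ell\kappa,\\
C_{23}&=d\big(2(n-1)\ell-n^3-2n^2-4n+2(n+2)\kappa\big),\\
C_{33}&=-\ell^2+\tfrac\ell2(3n^2-3n+8)-\tfrac12(n^4+n^3-4n^2-8n-8)+\big((n+1)\ell-n-2\big)\kappa .
\end{aligned}$$

**Eigenvalue $2n-2$.** On $\Psi_-$ the relations are
$$A^2=-vA=-\xi\xi^*,\qquad B^2=vB=-\xi^*\xi,\qquad A\xi=-v\xi=-\xi B,\qquad\gamma=u.$$
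The calculation is the preceding one with $(p,q,Y)$ replaced by $(-p,-q,-Y)$. This replacement fixes $\ell$, $d^2$, $c^2$ and the product $dc$. So the contribution is $\Phi(-n)$, where $\omega_+$ and $\kappa$ are regarded as functions of $n$ and $\ell$, and $\ell,d,a,b,c,\zeta$ are held fixed.

### 5.6. The quartic term is positive

By Proposition 3,
$$8F_4/I=8c_4/I+\Phi_0+\Phi(n)+\Phi(-n).$$
Write $ab=c^2+w$ and take partial fractions in $n$. The poles at $n=\pm1$ cancel, and the coefficients are as follows.

| | $8c_4/I$ | $\Phi_0+\Phi(n)+\Phi(-n)$ |
|---|---|---|
| $a^2$ | $3\ell V$ | $(2\ell^2-24\ell)\varepsilon+(27\ell-2\ell^2)V$ |
| $ac$ | $4d(1-\ell)V$ | $4d[(6\ell-8)\varepsilon+(9-5\ell)V]$ |
| $c^2$ | $(\ell d^2-2\ell-6d^2)V$ | $2\ell+[(32-2\ell)d^2+4\ell^2-16\ell]\varepsilon+[(\ell-26)d^2-4\ell^2+12\ell]V$ |
| $bc$ | $2d(d^2-2)V$ | $2d[1-\ell+(12\ell-16)\varepsilon+(17-8\ell)V]$ |
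| $b^2$ | $n^2-6\ell-3-(\ell^2-8\ell+5)V$ | $6\ell+7-n^2+(2\ell^2-24\ell)\varepsilon-(\ell^2-18\ell+15)V$ |
| $w$ | $-\ell-2d^2V+\frac{\ell(d^2-2)(3V-1)}{n^2}$ | $2\ell+\frac{(\ell+2)[(\ell+4)d^2-4\ell^2]}{6n^2}+[(10-\frac\ell2)d^2+2\ell^2-8\ell]\varepsilon+\frac{(\ell-26)d^2-4\ell^2+12\ell}3V$ |
| $\zeta$ | $2(\ell+2)^2\varepsilon-\frac{2\ell^2+12\ell+30}3V-\frac{\ell(\ell+2)(4\ell+6)}{3n^2}$ | $3+\frac{(\ell+2)(4\ell^2+10\ell+8)}{3n^2}+\frac{2\ell^2-28\ell-170}3V-\frac{2\ell^3-\ell^2-20\ell+20}{D_2}+\frac{4\ell(\ell+4)(2\ell+5)}{D_2^2}$ |

Put $\Lambda=(p^2-1)(q^2-1)>0$. Then
$$\Lambda=\ell^2-d^2=(\ell+2)^2-n^2=\ell(\ell+4)-D_2=(\ell+5)(\ell-1)-D_3 .$$
Adding the two columns with the help of these identities gives $F_4=\frac{I\Lambda}{8D_3}\,\mathcal Q$, where
$$\begin{aligned}
\mathcal Q={}&\tfrac12k_+(a+b+2c)^2+\tfrac12k_-(a+b-2c)^2-4b^2-32c^2\\
&-\Big(\frac{32}3+\frac{4D_3}{3n^2}\Big)(w-\zeta)-\Big(15+\frac{45}{D_2}-\frac{4(2\ell+5)D_3}{D_2^2}\Big)\zeta,
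\end{aligned}\tag{16}$$
$$k_\pm=\frac{2\big[(4\ell-5)d^2+11\ell^2\mp10\ell d\big]}{(\ell\mp d)D_2}.$$

As a check on the algebra, set $p=1$ in the table, so that $d=\ell=n-2$. The deformation then depends only on $X+Y$. The table sums to $8\ell^2(a+b+2c)^2/((n+2)(n+3))$, in agreement with the separate calculation (6).

Suppose $k_\pm\ge k$, and suppose both large parentheses in (16) are at most $\Gamma$. By (15),
$$\mathcal Q\ge k(a+b)^2-4b^2-\Gamma ab+(4k+\Gamma-32)c^2 .\tag{17}$$
The first of those parentheses is always less than $12$.

**Case $n\ge5$.** Here $\ell\ge5$ and $D_3/D_2\ge16/21$. So $4(2\ell+5)D_3/D_2>45$, and we may take $\Gamma=15$.

For $p\le q$ we have $\ell-2|d|-3=(p-2)(q+2)\ge0$, and symmetrically for $q\le p$. The sign of $k_\pm-\frac{26}5$ is that of
$$d^2(7\ell\pm13d-25)+3\ell^2\pm2\ell d\ \ge\ -4d^2+3\ell^2-2\ell|d|\ >\ 0 .$$
So we may take $k=26/5$. Then (17) gives
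$$5\mathcal Q\ge26a^2-23ab+6b^2,$$
which is positive definite.

**Case $n=4$.** Here $\ell=3$, $d=0$ and $k_\pm=11/2$. The second parenthesis equals $299/18<50/3$. With $\Gamma=50/3$, (17) gives
$$6\mathcal Q\ge33a^2-34ab+9b^2,$$
which is again positive definite.

Since $a=\tau(X^2)$ and $b=\tau(Y^2)$, we conclude that $F_4>0$ at every nonzero critical point of $F_3$. Lemma 1(a) completes the proof of Theorem A. Corollary B follows because Einstein metrics are Ricci solitons, the case $\mathbb{CP}^1$ being classical. ∎

## 6. Proof of Theorem C

In this section $\tau$ is Perelman's scale parameter. Near $g_0$, the scale realizing $\nu(g)=\inf_\tau\mu(g,\tau)$ is close to $\frac1{2n}$ [K15, Lemma 4.1]. Also $\partial_\tau^2\mu(g_0,\frac1{2n})>0$. Hence
$$\nu(g)=\mu(g)+O\big(|\partial_\tau\mu(g,\tfrac1{2n})|^2\big).$$

By scale invariance, $\partial_\tau\mu$ is a constant multiple of $D\mu(g)[g]$. Both $g_0$ and $y(x)$ are divergence-free and orthogonal to ISD. So $D\mu(g_x)[g_x]=\langle\nabla F(x),x\rangle=O(|x|^3)$, and
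$$\nu(g_x)-\nu(g_0)=F_3(x)+F_4(x)+O(|x|^5).$$

In every case we have shown that either $F_3\not\equiv0$, or $F_3\equiv0$ and $F_4$ takes a positive value. So $g_0$ is not a local maximum of $\nu$. By Kröncke's instability theorem [K15], there is then a nontrivial ancient normalized Ricci flow that converges to $g_0$ modulo diffeomorphisms as $t\to-\infty$. ∎
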